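\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-interacting sterile neutrino dark matter: where the heavy-mediator runaway ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-interactions through a heavy mediator are thought unable to turn sterile neutrinos into the dark matter, since they either do little or start a runaway that overproduces. We solve the runaway analytically and find that the verdict depends on the helicity content of the sterile gas. For an unpolarized gas we obtain the final abundance in closed form. A developed runaway overproduces for every perturbative coupling once the mediator is heavier than about 10 GeV, whatever the collisions within the sterile sector. A scalar mediator, however, also attracts neutrinos of equal helicity. If it conserves helicity, as a complex scalar does, a lepton asymmetry of $10^{-5}$ per unit entropy ignites a second, polarized runaway that sustains its own resonance. Its yield is insensitive to the seed and scales as $G_\phi^3m_s^3\sin^82\theta$, with $G_\phi$ the four-fermion coupling. The observed abundance is then reached without tuning at $\sin^22\theta\sim10^{-14}$--$10^{-13}$ and $G_\phi\sim10^3G_F$, with mediators as heavy as 40 GeV. Earlier untuned solutions end near 3 GeV. The asymmetry needed is 500 to 1000 times smaller than in the Shi--Fuller mechanism at the same mass and mixing.
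\end{abstract}

\maketitle

\section{Introduction}

A keV sterile neutrino is an economical dark matter candidate, because the mixing that makes it detectable can also create it \cite{DW}. In its minimal form the idea fails: the mixing angle that gives the right abundance conflicts with X-ray searches \cite{Krivonos} combined with limits from structure formation.

Many repairs have been offered. Among them are new forces between active neutrinos \cite{dG}, thermalization of the dark sector \cite{HV}, and level crossings between two sterile states \cite{Chun}. The oldest is the resonance induced by a cosmic lepton asymmetry \cite{SF}. At the mixing angles still allowed it calls for very large asymmetries \cite{Akita,Vogel}, which a recent nucleosynthesis analysis puts under pressure \cite{Tran}.

Our subject is a force among the sterile neutrinos themselves. Johns and Fuller \cite{JF} studied a scalar mediator heavier than about 1 GeV, with $G_\phi\le10^4G_F$. They found numerically that production is either barely enhanced or driven by a resonance far past the observed density. Lighter mediators were later shown to work \cite{Bringmann}. The widest survey, by Astros and Vogl \cite{AV}, found solutions up to mediator masses of about 3 GeV. Beyond that the runaway returns, and only highly tuned parameters give the right abundance. These solutions all have equal numbers of the two sterile helicities.

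We go beyond this picture in two ways. First, we calculate where the unpolarized runaway stops. This turns the numerical result of Ref.~\cite{JF} into a formula that covers all perturbative couplings and does not require sterile collisions to be neglected.

Second, and this is the central result, we show that heavy mediators can supply all of the dark matter, at couplings in the middle of the range found to fail in Ref.~\cite{JF}. In Shi--Fuller production each conversion uses up part of the potential that causes the resonance. With a scalar force stronger than a few $G_F$, each conversion adds to it. The lepton asymmetry then only has to start the resonance, and the abundance is set by particle parameters. The price is a mediator that conserves helicity and a seed asymmetry of about $10^{-5}$.

Positive feedback of this kind is known for sterile neutrinos \emph{lighter} than their active partners, where the weak interaction provides it and generates a lepton asymmetry \cite{FTV}. The $T^{-11/3}$ growth that appears below was found in that setting \cite{BS}. To our knowledge it has not been noticed that a self-interaction restores the feedback for the mass ordering of dark matter.

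Section~\ref{model} reduces the kinetic problem to ordinary differential equations. Section~\ref{relic} states and derives the relic densities, and Sec.~\ref{disc} discusses constraints and limitations. The appendices contain the potentials, the rates, and a hand quadrature for two constants.

\section{Production equations and particle model\label{model}}

The sterile neutrino is a two-component field $\psi$ of Majorana mass $m_s$. It mixes with $\nu_\mu$ and is initially absent. We write $\vartheta=\sin^22\theta$ and take
\begin{equation}
\mathcal L\supset-\frac{g_\phi}{2}\left(\phi\,\psi\psi+{\rm h.c.}\right),\qquad G_\phi=\frac{g_\phi^2}{m_\phi^2}.
\end{equation}
Real $\phi$ is the model of Ref.~\cite{JF}. Complex $\phi$ gives the same potentials and the same leading scattering rates, and it conserves helicity up to effects of $m_s$.

Label by $+$ and $-$ the sterile helicities that mix with $\nu_\mu$ and $\bar\nu_\mu$. Let $L=n_+-n_-$, and let $n$ and $\rho$ be the total sterile number and energy densities. For a homogeneous, isotropic and dilute gas,
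\begin{equation}
(\partial_t-Hp\,\partial_p)f_\pm=\frac{\Gamma_\pm}{4}\,\frac{\omega^2\vartheta\,f(x)}{\Delta_\pm^2+\Gamma_\pm^2/4}+\mathcal C_\pm .
\label{boltz}
\end{equation}
Here $\omega=m_s^2/2p$, $x=p/T$ and $f(x)=1/(e^x+1)$. The rate $\Gamma=\Gamma_a+\Gamma_s$ sums active and sterile scattering, and $\mathcal C_\pm$ describes collisions within the sterile sector. The normalization is that of Ref.~\cite{AV}; the prefactor in Ref.~\cite{JF} is twice as large.

The sterile--active level splittings are (Appendix~\ref{appA})
\begin{align}
\Delta_\pm&=\omega+(\beta T^4-\kappa\rho)\,p\mp V,\label{split}\\
V&=\sqrt2\chi G_F\,\eta s+\lambda L,\label{V}
\end{align}
where
\begin{equation}
\kappa=\frac{4G_\phi}{3m_\phi^2},\qquad \lambda=\frac{G_\phi}{2}-\sqrt2\chi G_F .
\label{kl}
\end{equation}
The standard thermal potential has $\beta=80G_F^2=1.09\times10^{-8}\,{\rm GeV}^{-4}$ while muons are relativistic \cite{NR}. The initial muon lepton number density is $\eta s\ge0$, with $s$ the entropy density. The coefficient $\chi$ equals 2 if neutrinos carry the whole asymmetry. Sharing with charged leptons \cite{Venu} lowers it, but not below $5/3$, and we treat it as constant. The $G_F$ term in $\lambda$ accounts for depletion of the active asymmetry. It is outweighed for $G_\phi>4\sqrt2G_F$.

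When a resonance exists it is narrow, because $\Gamma\ll\omega$. The first term on the right of Eq.~\eqref{boltz} becomes $\frac\pi2\omega^2\vartheta f\,\delta(\Delta_\pm)$, independently of $\Gamma$, as is familiar from resonant production \cite{LS}. Each root of $\Delta_\pm(p)$ then creates particles at the rate per volume
\begin{equation}
S=\frac{m_s^4\,\vartheta\,f(x)}{16\pi\,|\partial_p\Delta_\pm|}.
\label{S}
\end{equation}
We will use the abbreviations
\begin{equation}
S_0(x)=\frac{m_s^2\vartheta T^2}{8\pi}\,x^2f(x),\qquad h(x)=x^3f(x).
\end{equation}
The function $h$ rises to $1.284$ at $x=3.13$, and $x^2f$ rises to $0.483$ at $x=2.22$. Both then decay.

The splittings depend on the sterile distribution only through $\rho$ and $L$. Collisions conserve $\rho$, and for complex $\phi$ they conserve $L$ too. The equations for these moments therefore close, and $\mathcal C_\pm$ drops out.

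Finally, $H=T^2/M$ with $M=M_{\rm Pl}/(1.66\sqrt{g_*})$. We use $s=2\pi^2g_{*S}T^3/45\propto a^{-3}$ and $d\ln T/d\ln a=-3c_s^2$, where $0<c_s^2\le1/3$. Lattice results \cite{Bors} give $g_*\simeq13.7$, $17.6$, $48$ and $53$ at $T=40$, $100$, $250$ and $316$ MeV, with $g_{*S}$ a few percent smaller. The observed dark matter corresponds to $n/s=y_{\rm DM}=0.437\,{\rm eV}/m_s$.

\section{The relic density\label{relic}}

There are two runaways, and each stops at a calculable density. Define $m_{10}=m_s/10\,{\rm keV}$ and $\vartheta_{13}=\vartheta/10^{-13}$. The unpolarized runaway, driven by $\kappa\rho$, gives
\begin{equation}
\frac{\Omega_s}{\Omega_{\rm DM}}\simeq57\,g_\phi^2\left(\frac{\rm GeV}{m_\phi}\right)^{4}m_{10}^3\,\vartheta_{13}^2\left(\frac{16}{g_*}\right)^{2}.
\label{res1}
\end{equation}
The polarized runaway, driven by $\lambda L$, gives
\begin{equation}
\frac{\Omega_s}{\Omega_{\rm DM}}\simeq0.38\left(\frac{\lambda}{100\,G_F}\right)^{3}m_{10}^3\,\vartheta_{13}^4\left(\frac{16}{\bar g}\right)^{3},
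\label{res2}
\end{equation}
where $\bar g$ is a mean number of degrees of freedom during production.

What distinguishes them is ignition. For heavy $\phi$ the first can start only at mixing angles where Eq.~\eqref{res1} already exceeds unity. The second can start where Eq.~\eqref{res2} is below unity. For each we derive the ignition condition and then the endpoint.

\subsection{Unpolarized gas}

Set $V=0$, as in Refs.~\cite{JF,AV}. Write $\Gamma_a=\epsilon_a\beta T^4p$ and $\Gamma_s=\epsilon_s\kappa\rho p$, where $\epsilon_s=5g_\phi^2/96\pi$. Over the epoch of nonresonant production, near 300 MeV, we approximate $g_*$, $\beta$ and $\epsilon_a$ as constant.

Suppose that $\kappa\rho\le\beta T^4/2$ up to some time. Then $\Delta\ge\omega+\beta T^4p/2$ and $\Gamma\le\epsilon\beta T^4p$, with $\epsilon=\epsilon_a+\epsilon_s/2$. The conversion probability accumulated at any $x$ is at most
\begin{equation}
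\frac{\epsilon\beta x\vartheta M}{4}\int_0^\infty\!\!\frac{T^2\,dT}{(1+\beta x^2T^6/m_s^2)^2}=\frac{\pi}{48}\,\epsilon\sqrt\beta\,\vartheta Mm_s .
\end{equation}
Multiplying by $7\pi^2/120$ bounds $\rho/T^4$. The supposition holds initially, and it can fail only if this bound reaches $\beta/2\kappa$. A resonance needs $\kappa\rho>\beta T^4$, so it requires
\begin{equation}
\kappa m_s\vartheta\ge\frac{2880\sqrt\beta}{7\pi^3\epsilon M}\simeq\frac{1.3\times10^{-21}}{\epsilon}\,{\rm GeV}^{-3},
\label{nec}
\end{equation}
evaluated at $g_*=50$. If Eq.~\eqref{nec} fails, the same integral shows that the yield exceeds the Dodelson--Widrow one by at most a factor $\sqrt2\,\epsilon/\epsilon_a$.

Once a runaway has developed, $\kappa\rho\gg\beta T^4$. Both helicities resonate at $x^2=m_s^2/(2\kappa\rho T^2)$, where $|\partial_p\Delta|=m_s^2/p^2$. Equation~\eqref{S} gives $\dot n+3Hn=S_0$ and $\dot\rho+4H\rho=xTS_0$. At constant $g_*$ define
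\begin{equation}
U=\frac{12\pi}{\kappa\vartheta MT^3},\quad \frac{\rho}{T^4}=r_*R,\quad r_*=\frac{\kappa m_s^2\vartheta^2M^2}{288\pi^2}.
\end{equation}
Every parameter then disappears:
\begin{equation}
\frac{dR}{dU}=h(x),\qquad x=\frac{U}{\sqrt R}.
\label{ode1}
\end{equation}

The outcome does not depend on how the runaway began. Equation~\eqref{ode1} implies $d\ln x/d\ln U=1-x^2h/2U$, so $x$ cannot rise through 3 while $U<9h(3)/2=5.76$. For $x\le3$ the right side of Eq.~\eqref{ode1} decreases with $R$, and two solutions cannot move apart. After $U=5.76$, $R$ is bounded away from zero, while $R\le R_0+1.29\,U$ forces $x$ to grow at least as $\sqrt U$. Hence $\partial h/\partial R$ is integrable in $U$, and differences grow by at most a fixed factor. All solutions that enter $x\le3$ at small $U$ and $R$ thus approach a single curve.

On that curve $n/T^3\to r_*N$, with $N=\int dR/x\simeq11$ (Appendix~\ref{appB}). This is Eq.~\eqref{res1}. Inserting the smallest $\vartheta$ allowed by Eq.~\eqref{nec}, we find that a developed runaway has
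\begin{equation}
\frac{\Omega_s}{\Omega_{\rm DM}}\gtrsim\frac{m_{10}}{g_\phi^2}\left(\frac{m_\phi}{3.6\,{\rm GeV}}\right)^{4}\left(\frac{0.1}{\epsilon}\right)^{2}\left(\frac{16}{g_*}\right)^{2}.
\label{nogo}
\end{equation}
Take $\epsilon_a=0.1$, that is $\Gamma_a=8G_F^2T^4p$, as a round value for the quark plasma. For $m_s\ge10$ keV the runaway then overproduces if $m_\phi\gtrsim2.6$ GeV at $g_\phi=0.5$, and if $m_\phi\gtrsim10$ GeV at any $g_\phi\le\sqrt{4\pi}$. Number-changing collisions cannot help: they leave $\rho$ unchanged and add particles to an underpopulated gas. Equation~\eqref{nogo} accounts for the ceiling of a few GeV seen in Ref.~\cite{AV}. It does not address the crossover in which a runaway barely starts, where the tuned solutions of that paper lie.

As a check we apply Eq.~\eqref{ode1} to the test case of Ref.~\cite{JF}, which has $m_s=10$ keV, $G_\phi=3\times10^3G_F$ and $\vartheta=2\times10^{-12}$. With their normalizations and $g_\phi=0.5$, we find most of the production between 85 and 40 MeV and $\Omega_s/\Omega_{\rm DM}\simeq140$. They report that production is mostly over at 40 MeV, with a ratio near 50. The timing agrees. Our abundance should be too high there, since it would convert a fifth of a thermal population and we omit reconversion.

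\subsection{Polarized gas}

Now take $\phi$ complex, $\lambda>0$ and $\eta>0$. The term $\kappa\rho p$ is smaller than $\lambda L$ by a factor of order $p^2/m_\phi^2$, and we drop it. Only the $+$ helicity resonates, so $n\simeq L$. Define
\begin{equation}
\tau=\frac{4\pi H}{\lambda\vartheta T^3},\qquad T_i=\left(\frac{m_s^2}{18\beta}\right)^{1/6}\!\!=283\,m_{10}^{1/3}\,{\rm MeV}.
\end{equation}
We first show that the resonance is trapped. Suppose that $\tau(T_i)<0.32$ and
\begin{align}
\eta\ge\eta_{\min}&=\frac{m_s^2}{3\sqrt2\chi G_FT_i\,s(T_i)}\notag\\
&\simeq0.9\times10^{-5}\,m_{10}^{2/3}\,\frac{50}{g_{*S}(T_i)},
\label{seed}
\end{align}
where the number uses $\chi=5/3$. The claim is that a resonance with $x\le3$ persists from $T_i$ down to the temperature $T_1$ at which $\tau$ first reaches $0.32$. This holds for any equation of state with $0<c_s^2\le1/3$.

To see it, let $\omega_3=m_s^2/6T$ and $q=18\beta T^6/m_s^2$, so that $q<1$ below $T_i$. At $x=3$ the splitting is $\Delta_+=V_3-V$, where $V_3=\omega_3(1+q)$. Since $\Delta_+\to+\infty$ as $p\to0$, a root with $x\le3$ exists whenever $V\ge V_3$. Equation~\eqref{seed} makes this true at $T_i$.

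Consider any later moment at which $V=V_3$. Then $x=3$ is a root, with $|\partial_p\Delta_+|=\omega_3(1-q)/p$. The other root can only add to $L$, so Eqs.~\eqref{V} and \eqref{S} give
\begin{equation}
s\,\frac{d(V/s)}{d\ln a}\ge\frac{\lambda S_0(3)}{H(1-q)}=\frac{\omega_3\,h(3)}{\tau\,(1-q)}.
\label{up}
\end{equation}
Meanwhile $\omega_3/s$ grows no faster than $a^4$, and $q\omega_3/s=3\beta T^5/s$ no faster than $a^3$. Therefore
\begin{equation}
s\,\frac{d(V_3/s)}{d\ln a}\le\omega_3\,(4+3q).
\label{bar}
\end{equation}
We have $(1-q)(4+3q)\le4$ and $h(3)=1.2805$. For $\tau\le0.32$ the right side of Eq.~\eqref{up} thus strictly exceeds that of Eq.~\eqref{bar}. It follows that $V$ cannot fall through $V_3$, which proves the claim.

Trapping already bounds the yield. Let $y=L/s$ and $y_0=\sqrt2\chi G_F\eta/\lambda$, so that $V=\lambda s(y+y_0)$. Since $y$ never decreases, $V(T_1)\ge\omega_3$ and $\tau(T_1)=0.32$ imply
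\begin{equation}
y_\infty+y_0\ge\frac{0.32\,m_s^2\vartheta\,M(T_1)}{24\pi\,s(T_1)}.
\label{lower}
\end{equation}
Raising $G_\phi$ lowers $T_1$ and increases this bound.

We turn to the endpoint. The thermal potential fades as $T^6$ relative to $\omega$, and soon after ignition the resonance condition is simply $\omega=V$. Then $\dot L+3HL=S_0(x)$. With $\xi=1/sT$ as the clock,
\begin{equation}
\frac{dy}{d\xi}=\frac{m_s^2\vartheta MT}{24\pi(1+c_s^2)}\,x^2f(x),\quad x=\frac{m_s^2\,\xi}{2\lambda(y+y_0)}.
\label{exact}
\end{equation}
The equation of state enters only through the prefactor. This is proportional to $\xi^{-1/4}g_{\rm eff}^{-3/4}$, where
\begin{equation}
g_{\rm eff}^{3/4}=\tfrac34(1+c_s^2)\,g_*^{1/2}g_{*S}^{1/4}.
\end{equation}
By the comparison theorem for scalar differential equations, the true solution lies between those with $g_{\rm eff}$ frozen at its largest and smallest values. The final yield therefore equals the yield at some constant intermediate value, which is $\bar g$. Numerically $g_{\rm eff}\simeq13$ at 40 MeV and $17$ at 100 MeV, and it is larger at higher temperatures.

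At constant $\bar g$ we have $\tau\propto1/T$. Setting
\begin{equation}
\frac{(y+y_0)\,s}{T^3}=\frac{m_s^2\lambda^3\vartheta^4M^4}{512\pi^4}\,Y
\label{scale}
\end{equation}
again removes every parameter:
\begin{equation}
\frac{dY}{d\tau}=\tau^2x^2f(x),\qquad x=\frac{\tau^4}{Y}.
\label{ode2}
\end{equation}

The seed is forgotten for the same reason as before. Here $d\ln x/d\ln\tau=4-h/\tau$. At small $\tau$ a trapped solution is driven below $x=2$, and it stays there while $\tau<h(2)/4=0.238$. In that range the right side of Eq.~\eqref{ode2} decreases with $Y$, so solutions cannot separate. Afterwards $Y$ is bounded away from zero, and $Y\le Y_0+0.161\tau^3$ makes $x$ grow at least linearly. Differences are again amplified by at most a fixed factor.

The limiting solution begins as $Y=(3/22)^{1/3}\tau^{11/3}$ and ends at $Y_\infty\simeq0.032$ (Appendix~\ref{appB}). Substituting this in Eq.~\eqref{scale} gives Eq.~\eqref{res2}. Corrections are controlled by the fraction of the final $y+y_0$ present when Eq.~\eqref{exact} takes over, about one percent in the examples below.

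\subsection{Reaching the observed abundance}

Equation~\eqref{res2} equals unity at
\begin{equation}
G_\phi\simeq2\lambda\simeq280\,G_F\,\frac{\bar g}{16}\,m_{10}^{-1}\,\vartheta_{13}^{-4/3}.
\label{GDM}
\end{equation}
At this coupling $\tau(T_i)<0.32$ provided that $\vartheta\lesssim2\times10^{-13}m_{10}^{-2}$. The dependence on the parameters is a power law. In the tuned example of Ref.~\cite{AV}, by contrast, changing the coupling by less than one percent moves the yield by more than three orders of magnitude.

\begin{table}
\caption{Two examples with complex $\phi$ and $\Omega_s=\Omega_{\rm DM}$. Central values use $\bar g=17$. The bracket does not rely on that choice.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & A & B\\ \hline
$m_s$ (keV) & 12 & 15\\
$\sin^22\theta$ & $5\times10^{-14}$ & $2\times10^{-14}$\\
$G_\phi/G_F$ & 620 & 1700\\
bracket on $G_\phi/G_F$ & 450--1400 & 1050--3800\\
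$m_\phi/g_\phi$ (GeV) & 11.7 & 7.1\\
$T_i$ (MeV) & 300 & 324\\
$\tau(T_i)$ & 0.23 & 0.20\\
$\eta_{\min}$ & $1.0\times10^{-5}$ & $1.1\times10^{-5}$\\
$\eta$ needed if $G_\phi=0$ & $5\times10^{-3}$ & $1.1\times10^{-2}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} gives two examples. Most of their production occurs between about 130 and 55 MeV, which motivates the estimate $\bar g=17$. The existence of the solutions does not rest on that estimate, as we now show for $\eta$ near $\eta_{\min}$.

At the lower end of each bracket, $\tau(T_i)$ is just under $0.32$ and production is over before $T=40$ MeV. Comparison with $\bar g=13$ then limits $\Omega_s/\Omega_{\rm DM}$ to about $0.8$ for A and $0.5$ for B.

For the upper end, choose $\lambda$ so that $T_1=57$ MeV for A or 52 MeV for B. Using only $g_{*S}\le g_*\le17.7$ at $T_1$, the coupling is below the tabulated upper limit. Equation~\eqref{lower} gives $y_\infty\ge3.7\times10^{-5}$ for A and $3.0\times10^{-5}$ for B. These exceed $y_{\rm DM}=3.64\times10^{-5}$ and $2.91\times10^{-5}$. By continuity the observed abundance is attained inside each bracket, where the resonance is trapped.

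The mediators are heavy. Example A has $m_\phi=12$ GeV at $g_\phi=1$ and 41 GeV at $g_\phi=\sqrt{4\pi}$, while the resonant momenta are at most about 1 GeV. Appendix~\ref{appA} checks the other approximations.

Without self-interactions, and with $\eta\gg y_{\rm DM}$, the ratio $V/s$ is constant. In the units of Eq.~\eqref{scale} we then have $x=\tau^4/Y_0$, and the amount produced is
\begin{equation}
\tfrac14Y_0^{3/4}\int_0^\infty x^{7/4}f\,dx=0.356\,Y_0^{3/4}.
\end{equation}
This equals $Y_\infty$ for $Y_0=1.26\,Y_\infty$. The Shi--Fuller mechanism therefore needs $\eta\simeq0.45\,(\lambda/G_F)\,y_{\rm DM}$, with $\lambda$ from Eq.~\eqref{GDM} and $\chi=2$. That is the last row of Table~\ref{tab1}, 500 to 1000 times $\eta_{\min}$. Indeed $\eta_{\min}$ is smaller than $y_{\rm DM}$ itself. The active lepton number changes sign during production, and the sterile potential carries the resonance on.

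\section{Discussion\label{disc}}

A heavy-mediator runaway ends when production can no longer keep the resonance inside the thermal spectrum, and the density at which this happens is calculable. For an unpolarized gas the calculation confirms the conclusion of Ref.~\cite{JF} and extends it to all perturbative couplings and to arbitrary sterile collisions. For a polarized gas the conclusion is reversed: the observed abundance is produced without tuning at $G_\phi\sim10^3G_F$, with mediators up to ten times heavier than those previously found to work.

The nature of the mediator matters. Vector exchange repels equal helicities, so it gives $\lambda<0$ and no such feedback. A real scalar has the right sign but allows the reaction $++\to--$. In example A its rate is about $(36\,{\rm GeV}/m_\phi)^4H$, so a real scalar behaves like a complex one only for $g_\phi\gtrsim3$. We have not solved the case of strong washout. Nor do we explain the seed, which is about $10^5$ times the baryon asymmetry, although it is far below the nucleosynthesis limits of order $10^{-3}$ found in Ref.~\cite{Tran}.

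The mixing angles in Table~\ref{tab1} are at least five times smaller than the benchmarks adopted at the same masses in Refs.~\cite{Bringmann,AV}. Both examples have radiative decay rates near $2\times10^{-30}\,{\rm s}^{-1}$. The particles are created with mean momentum $3.4T$ and reach kinetic equilibrium, which gives present rms velocities of about 14 and 12 m/s. They pass the conservative Lyman-$\alpha$ limit used in those two studies, a thermal-relic mass above 1.9 keV or $v_{\rm rms}\lesssim16$ m/s. They would not pass the more stringent structure limits collected in Ref.~\cite{Vogel}.

Colder dark matter requires larger $m_s$, and X-ray limits then push $\vartheta$ below $10^{-14}$. There, helicity flips induced by $m_s$ and number-changing collisions both become relevant, and Eq.~\eqref{res2} needs corrections. The second of these effects cools the gas, which makes that region the natural one to examine next.

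\appendix
\section{Calculation of the potentials and rates\label{appA}}

Let $\hat s,\hat t,\hat u$ be the Mandelstam variables and neglect $m_s$. For real or complex $\phi$, the elastic amplitudes are
\begin{equation}
\mathcal M_{++}=\frac{g_\phi^2\hat s}{m_\phi^2-\hat s},\qquad \mathcal M_{+-}=\frac{g_\phi^2\hat u}{m_\phi^2-\hat u}.
\end{equation}
In the forward direction $\hat u=-\hat s$, and these reduce to $\pm G_\phi\hat s+G_\phi\hat s^2/m_\phi^2$. The energy shift of helicity $i$ is
\begin{equation}
\delta E_i=-\sum_j\int\frac{d^3k}{(2\pi)^3}\frac{f_j(k)\,\mathcal M_{ij}}{4pk}.
\end{equation}
Here $\hat s=2pk(1-\cos\alpha)$. The angular averages of $1-\cos\alpha$ and of its square are $1$ and $4/3$, so
\begin{equation}
\delta E_\pm=\mp\frac{G_\phi}{2}L-\frac{4G_\phi}{3m_\phi^2}\,\rho\,p .
\end{equation}
The sign of the first term is the familiar one of second-order perturbation theory: a $++$ pair is lowered in energy by its coupling to the heavier state $\phi$. The second term agrees with Ref.~\cite{dG} for a thermal gas. Reference~\cite{JF} uses a coefficient four times smaller, which only rescales $\kappa$. Subtracting the active shifts $\pm\sqrt2\chi G_F(\eta s-L)-\beta T^4p$ gives Eqs.~\eqref{split}--\eqref{kl}.

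The cross sections are $\sigma_{++}=G_\phi^2\hat s/32\pi$ and $\sigma_{+-}=G_\phi^2\hat s/48\pi$. For any isotropic spectrum they give $\Gamma_s=5G_\phi^2\rho p/72\pi$ in an unpolarized gas and $\Gamma_s=G_\phi^2\rho p/12\pi$ in a fully polarized one.

For real $\phi$, the three diagrams for $++\to--$ cancel at leading order because $\hat s+\hat t+\hat u=0$. What remains is $|\mathcal M|=G_\phi(\hat s^2+\hat t^2+\hat u^2)/m_\phi^2$, and so $\sigma=7G_\phi^2\hat s^3/(80\pi m_\phi^4)$. In a Boltzmann gas of temperature $T_s$, $L$ decays at the rate
\begin{equation}
2n\langle\sigma v\rangle\simeq5.1\times10^3\,nG_\phi^2T_s^6/m_\phi^4 .
\end{equation}
The estimate in Sec.~\ref{disc} uses $n=\omega/\lambda$, $p=3T$ and $T_s=T=80$ MeV.

The following estimates check the approximations made for examples A and B.

(i) The active width is $\Gamma_a\lesssim0.1\,\omega$ at ignition and falls rapidly afterwards. The sterile width is $\Gamma_s/\omega\simeq G_\phi p^2/6\pi$, or $(2$--$6)\times10^{-5}$ at 80 MeV.

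(ii) At $q=1$ the two roots merge, and the width regulates Eq.~\eqref{up}. Near the double root $\Delta_+\simeq\omega_3(\delta p/p)^2$, and the Lorentzian integrates to $S_0/\sqrt{\epsilon_a}\simeq3S_0$. Trapping needs only $7S_0/4$.

(iii) Scattering empties the resonant modes quickly, so their excess occupation relative to $f$ is at most $\vartheta(\omega/\Gamma_s)^2\sim10^{-4}$. The total density stays below one percent of a thermal one. Reconversion is therefore negligible.

(iv) The dropped potential has $\kappa\rho p/V\lesssim24T^2/m_\phi^2$ for $x\le3$. For $g_\phi\ge1$ this is at most five percent at ignition and below one percent during the bulk of production.

(v) Mass-induced helicity flips occur at a rate of order $\Gamma_sm_s^2/p^2$, about $0.005H$ for A and $0.03H$ for B. The dimensional estimate $G_\phi^2T^4\Gamma_s$ for $2\to4$ reactions \cite{JF} gives $0.004H$ and $0.1H$. For complex $\phi$ those reactions leave $L$ unchanged.

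\section{Calculation of $N$ and $Y_\infty$\label{appB}}

With $x$ as the independent variable, Eqs.~\eqref{ode1} and \eqref{ode2} read
\begin{align}
\frac{d\ln U}{d\ln x}&=\frac1{\sigma_U}, & \sigma_U&=1-\frac{x^2h}{2U},\\
\frac{d\ln\tau}{d\ln x}&=\frac1{\sigma_\tau}, & \sigma_\tau&=4-\frac h\tau .
\end{align}
On the limiting solutions $\sigma_U\to1/5$ and $\sigma_\tau\to1/3$ as $x\to0$. Both vary slowly up to $x=1$, where iterating these relations gives the first row of Table~\ref{tab2}. A small error in that row is harmless, by the stability shown in Sec.~\ref{relic}. Each later row follows from the one before by an implicit trapezoidal step in $\ln x$, and can be checked by hand.

\begin{table}[h]
\caption{Quadrature of the two parameter-free equations.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$x$ & $h$ & $U$ & $\sigma_U$ & $\tau$ & $\sigma_\tau$\\ \hline
1 & 0.269 & 0.175 & 0.231 & 0.0754 & 0.432\\
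1.5 & 0.616 & 0.930 & 0.256 & 0.177 & 0.526\\
2 & 0.954 & 2.68 & 0.290 & 0.288 & 0.684\\
2.5 & 1.185 & 5.53 & 0.330 & 0.383 & 0.905\\
3 & 1.280 & 9.27 & 0.379 & 0.457 & 1.20\\
3.5 & 1.257 & 13.6 & 0.433 & 0.512 & 1.55\\
4 & 1.151 & 18.1 & 0.492 & 0.554 & 1.92\\
5 & 0.837 & 27.3 & 0.617 & 0.612 & 2.63\\
6 & 0.534 & 35.8 & 0.732 & 0.652 & 3.18\\
8 & 0.172 & 51.2 & 0.893 & 0.709 & 3.76\\
12 & 0.011 & 78.9 & 0.990 & 0.787 & 3.99\\
\end{tabular}
\end{ruledtabular}
\end{table}

Production beyond $x=12$ is negligible. The last row gives $R_\infty=U^2/x^2\simeq43$ and $Y_\infty=\tau^4/x\simeq0.032$, to a few percent. Summing over the rows gives $N=\int dR/x\simeq11$. The mean of $p/T$ in the polarized runaway is $Y_\infty^{-1}\int x\,dY\simeq3.4$.

\end{document}
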